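# A short proof of the Guo–Hamel propagation and blocking theorem, with a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Hamel studied pulsating fronts of periodic reaction–diffusion equations when the death rate outside a periodic set $\Omega$ tends to infinity. We give a short proof of their main theorem that uses no formula for the speeds and no limit of eigenvalue problems. The proof also shows, for every periodic diffusion matrix, that the limiting minimal speed in a direction $e$ is positive if and only if some component of $\Omega$ is unbounded in that direction. This answers their question on the optimality of their conditions.

## 1. Setting and result

### Assumptions

We keep the assumptions of Guo and Hamel [GH]. *Periodic* means invariant under $\Lambda=L_1\mathbb Z\times\dots\times L_N\mathbb Z$. Let $A$ be a periodic, symmetric, uniformly positive definite $C^{1,\alpha}$ matrix field on $\mathbb R^N$, and write
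$$\mathcal Lu=\nabla\cdot(A\nabla u),\qquad |\xi|_A^2=A\xi\cdot\xi .$$
Let $\Omega$ be a periodic open set of class $C^{2,\alpha}$. Let $\omega_1,\dots,\omega_m$ represent its connected components modulo $\Lambda$, and put $\Omega_i=\omega_i+\Lambda$.

For $n\ge0$, consider
$$u_t=\mathcal Lu+f_n(x,u),\qquad x\in\mathbb R^N. \tag{$P_n$}$$
The functions $f_n(x,s)$ and $\partial_sf_n(x,s)$ are continuous on $\mathbb R^N\times[0,\infty)$ and periodic in $x$. Moreover $f_n(\cdot,s)\in C^{0,\alpha}$ locally uniformly in $s$, and $\partial_sf_n(\cdot,0)\in C^{0,\alpha}$. We assume $f_n(\cdot,0)=0$ and $f_n(\cdot,M)\le0$ for some $M>0$.

Put $g_n(x,s)=f_n(x,s)/s$, extended continuously to $s=0$. The environment becomes hostile outside $\Omega$ in the following sense:

- $f_n=F$ on $\overline\Omega\times[0,\infty)$, where $F$ does not depend on $n$;
- $f_{n+1}\le f_n$;
- $g_n\to-\infty$ locally uniformly on $(\mathbb R^N\setminus\overline\Omega)\times[0,\infty)$.

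(In [GH] the second condition is printed for $x\in\overline\Omega$, where it is vacuous. Their proofs use it for all $x$.) The expected limit problem is
$$u_t=\mathcal Lu+F(x,u)\ \text{ in }\overline\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$D$}$$

Let $\zeta=\partial_sF(\cdot,0)$. Let $I_-$ be the set of $i$ for which the principal periodic Dirichlet eigenvalue of $-\mathcal L-\zeta$ in $\Omega_i$ is negative. By Rayleigh's formula, $i\in I_-$ means that some smooth periodic $\theta$ supported in $\Omega_i$ satisfies
$$\int_{\mathbb R^N/\Lambda}\big(|\nabla\theta|_A^2-\zeta\theta^2\big)<0. \tag{1}$$
**We assume throughout that $I_-\ne\emptyset$.** This is the hypothesis $\lambda_{1,D}<0$ of [GH]. Then $(P_n)$ has a least positive periodic steady state $p_n$ (Lemma 1), which is the function called $p_n$ in [GH].

Fix a unit vector $e$. A *front* of $(P_n)$ with speed $c>0$ is a classical solution on $\mathbb R\times\mathbb R^N$ of the form $u(t,x)=\phi(x\cdot e-ct,x)$, where $\phi(s,x)$ is periodic in $x$, nonincreasing in $s$, and
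$$\phi(-\infty,\cdot)=p_n,\qquad \phi(+\infty,\cdot)=0.$$
Let $c_n^*$ be the minimal speed of fronts, given by Weinberger's theorem (Section 2). Call a set *$e$-bounded* if $x\cdot e$ is bounded on it.

### The theorem

**Theorem.**

**(a)** *The speeds $c_n^*$ are positive, finite and nonincreasing in $n$. Let $c^*\ge0$ be their limit. If every component of $\Omega$ is $e$-bounded, then $c^*=0$.*

**(b)** *Let $u_n$ be fronts of $(P_n)$ with speeds $c_n\ge c_n^*$, where $c_n\to c>0$. Then $u_n\to0$ uniformly on $\mathbb R\times(\mathbb R^N\setminus\Omega)$. A subsequence converges in $C^{1,2}_{\rm loc}(\mathbb R\times\Omega)$ to a classical solution $u=\phi(x\cdot e-ct,x)$ of $(D)$, with $u_t\ge0$ and $\phi$ periodic in $x$. For any given $i\in I_-$, the $u_n$ can be shifted in time so that, in $\Omega_i$, $u(-\infty,\cdot)=0$ and $u(+\infty,\cdot)>0$.*

**(c)** *If some component of $\Omega$ is not $e$-bounded, then $c^*>0$.*

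### Previous results and what is new

The main theorem of Guo and Hamel [GH, Theorem 1.4] consists of (a), of (b) with $L^1_{\rm loc}$ convergence outside $\Omega$, and of two cases of (c). In both cases $A$ is constant, and for some unit vector $e'$ the set $\Omega$ contains either

- a slab $\{a<x\cdot e'<b\}$ with $e'\ne\pm e$, or
- a cylinder with axis parallel to $e'$, where $e'$ is an eigenvector of $A$ and $e'\cdot e\ne0$.

The slab contains a line with direction $e-(e\cdot e')e'$, and the cylinder contains its axis. Neither line is $e$-bounded, so our theorem contains theirs. They ask whether these two conditions are optimal, even for constant $A$. Parts (a) and (c) give the optimal condition for every $A$.

I know of no proof other than that of [GH]. It first develops the theory of minimal steady states of $(D)$ and of the limits of steady states and eigenvalues (their Theorems 1.2 and 1.3). It then treats the speeds through KPP majorants, the variational formula for KPP speeds, a singular limit of non-self-adjoint principal eigenvalues, convexity of these eigenvalues, and separate test functions for slabs and cylinders.

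The proof below needs none of these steps and uses no result of [GH]. Blocking follows from one explicit supersolution, and the boundary condition from one barrier. One integral inequality gives both the nontriviality of the limit in (b) and, with Harnack's inequality, part (c).

**Sources of ideas.** Lemma 1, the comparison of speeds and the interior compactness step are standard arguments that also appear in [GH]. The test function $\psi^2/u$ in Lemma 3 is the classical device behind Picone's identity and Moser's logarithmic estimates [M]. Iterating Harnack's inequality to limit the decay of solutions is also familiar; see [NRRZ, BN]. The weight in Section 4 is in the spirit of Agmon's decay estimates.

## 2. Preliminaries

Put $K=1+\max_{\mathbb R^N\times[0,M]}|g_0|$. The assumptions give
$$g_n\le K\ \text{ on }\mathbb R^N\times[0,M],\qquad |g_n|\le K\ \text{ on }\overline\Omega\times[0,M]. \tag{2}$$
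They also give, for every closed periodic set $E$ disjoint from $\overline\Omega$,
$$g_n\to-\infty\ \text{ uniformly on }E\times[0,M]. \tag{3}$$

We use the maximum principle, standard linear theory [GT, L], and the following two results. The first is needed to define $c_n^*$ and is used in the same form in [GH]. It concerns a single equation.

**Weinberger's theorem** [W, Section 2]. *Fix $n$. Suppose that $p_n$ is a positive periodic steady state of $(P_n)$, and that every solution with a continuous periodic datum $0\le v_0\le p_n$, $v_0\not\equiv0$, converges uniformly to $p_n$. Then there is $c_n^*\in(-\infty,+\infty]$ such that:*

- **(W1)** *A front with speed $c>0$ exists if and only if $c\ge c_n^*$.*
- **(W2)** *If $v$ solves $(P_n)$ with a continuous datum $0\le v_0\le p_n$ satisfying $\liminf_{x\cdot e\to-\infty}v_0>0$, and if $c<c_n^*$, then $\sup_{x\cdot e\le cj}|v(j,x)-p_n(x)|\to0$ as the integer $j\to\infty$.*

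**Harnack's inequality** ([M, AS], applied along a chain of balls). *Let $G\subset\mathbb R^N$ be open and connected, $Z\subset G$ compact, and $b>0$. There is $H=H(A,G,Z,b)\ge1$ such that every positive solution of $u_t=\mathcal Lu+a(t,x)u$ in $\mathbb R\times G$ with $|a|\le b$ satisfies*
$$\max_Zu(t,\cdot)\le H\min_Zu(t+1,\cdot)\qquad\text{for all }t.$$

We first check the hypothesis of Weinberger's theorem.

**Lemma 1.** *Equation $(P_n)$ has a least positive periodic steady state $p_n$. It satisfies $p_n\le M$ and has the attraction property above.*

*Proof.* By (1) and Rayleigh's formula, the principal periodic eigenvalue of $-\mathcal L-g_n(\cdot,0)$ in $\mathbb R^N$ is negative. Let $\varphi>0$ be its eigenfunction, with $\max\varphi=1$. There is then $\varepsilon_0\in(0,M]$ such that $\varepsilon\varphi$ is a strict subsolution for $0<\varepsilon\le\varepsilon_0$. The solution starting from $\varepsilon\varphi$ increases in time and converges uniformly to a positive periodic steady state $q_\varepsilon\le M$.

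Let $q$ be any positive periodic steady state. A strict subsolution cannot touch $q$ from below, so $\min(q/\varphi)>\varepsilon_0$. By comparison, $q\ge q_\varepsilon$ for all $\varepsilon\le\varepsilon_0$. Thus all the $q_\varepsilon$ coincide, and their common value is the least state $p_n$.

Finally, a nonzero periodic solution between $0$ and $p_n$ exceeds some $\varepsilon\varphi$ at time $1$, so it converges uniformly to $p_n$. ∎

Every front satisfies $0<u\le p_n$ and $u_t\ge0$. By Dini's theorem, the limits $\phi(\pm\infty,\cdot)$ are uniform. Since $\phi(s,x)=u((x\cdot e-s)/c,x)$, the periodicity of $\phi$ is equivalent to
$$u(t,x+k)=u\Big(t-\frac{k\cdot e}{c},\,x\Big)\qquad(k\in\Lambda). \tag{4}$$

The geometry of $\Omega$ enters through the next lemma.

**Lemma 2.**

(i) *If every component of $\Omega$ is $e$-bounded, there is $h\in C^\infty(\mathbb R^N)$ such that $h-x\cdot e$ is periodic and $\nabla h=0$ near $\overline\Omega$.*

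(ii) *Otherwise, some component contains two points $x_0$ and $x_0+k$ with $k\in\Lambda$ and $k\cdot e>0$.*

*Proof.* Suppose that $\omega_i+k=\omega_i$ for some $i$ and some $k\in\Lambda$ with $k\cdot e\ne0$. Then $\omega_i$ is not $e$-bounded, and the conclusion of (ii) holds with $k$ or $-k$.

Suppose now that there is no such pair $(i,k)$. Since $\Omega$ is smooth, every point has a neighbourhood meeting at most one component. By periodicity and compactness, the $\delta$-neighbourhoods of distinct components are disjoint for some $\delta>0$. On their union $U$, define
$$h_0=k\cdot e\quad\text{on the $\delta$-neighbourhood of }\omega_i+k.$$
This is well defined by our supposition, and $h_0-x\cdot e$ is periodic on $U$. Take a smooth periodic $\chi$ supported in $U$ and equal to $1$ near $\overline\Omega$. Then $h=x\cdot e+\chi\,(h_0-x\cdot e)$ is as in (i). Moreover $h$ is constant on each component and $h-x\cdot e$ is bounded, so in this case every component is $e$-bounded. ∎

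## 3. Propagation: proof of (c)

The next lemma expresses the instability of $0$ on a compact subset of $\Omega$, where the equation does not depend on $n$.

**Lemma 3.** *Let $i\in I_-$. There are $\mu,\eta>0$ and a smooth $\psi$, with compact support $S\subset\Omega_i$ and $\int\psi^2=1$, such that every positive solution of $u_t=\mathcal Lu+F(x,u)$ in $\mathbb R\times\Omega_i$ satisfies*
$$\frac{d}{dt}\int\psi^2\log u\,dx\ge\mu\qquad\text{whenever }\ \max_Su(t,\cdot)\le\eta. \tag{5}$$
*In particular, every positive steady state $q$ in $\Omega_i$ satisfies $\max_Sq>\eta$.*

*Proof.* Write $Q(\psi)=\int(|\nabla\psi|_A^2-\zeta\psi^2)$. Take $\theta$ as in (1) and $\chi\in C_c^\infty(\mathbb R^N)$ with $\int\chi^2=1$, and put $\psi_R(x)=\theta(x)\chi(x/R)$. Then
$$R^{-N}Q(\psi_R)=R^{-N}\int\chi(x/R)^2\big(|\nabla\theta|_A^2-\zeta\theta^2\big)\,dx+O(1/R).$$
As $R\to\infty$, this tends to the mean of the periodic function $|\nabla\theta|_A^2-\zeta\theta^2$, which is negative. Normalizing $\psi_R$ for a large $R$ gives $\psi$ with $\int\psi^2=1$ and $Q(\psi)=-2\mu<0$.

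Choose $\eta>0$ such that $F(x,s)/s\ge\zeta(x)-\mu$ on $S\times(0,\eta]$. Multiply the equation by $\psi^2/u$, integrate by parts and complete the square:
$$\frac d{dt}\int\psi^2\log u=\int\big|\nabla\psi-\psi\nabla\log u\big|_A^2-\int|\nabla\psi|_A^2+\int\frac{F(x,u)}{u}\,\psi^2 .$$
If $u(t,\cdot)\le\eta$ on $S$, the right side is at least $-Q(\psi)-\mu=\mu$. ∎

For the rest of this section, fix any $i\in I_-$ and the corresponding $\mu,\eta,\psi,S$.

**Lemma 4.** *Let $u$ be a front of $(P_n)$ with speed $c$. Let $x_0\in\mathbb R^N$, $H\ge1$, and $k\in\Lambda$ with $k\cdot e>0$. If*
$$u(t,x_0)\le H\,u(t+1,x_0+k)\qquad\text{for all }t, \tag{6}$$
*then*
$$c\ge\frac{\mu\,(k\cdot e)}{\mu+\log H}.$$

*Proof.* For all sufficiently negative $t$ we have $u(t,\cdot)\le\eta$ on $S$. Integrating (5) backwards in time gives
$$\log\min_Su(t,\cdot)\le\int\psi^2\log u(t,\cdot)\le\mu t+O(1)\qquad(t\to-\infty).$$
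Harnack's inequality with $G=\mathbb R^N$ and $Z=S\cup\{x_0\}$ then gives $u(t,x_0)\le Ce^{\mu t}$ for all sufficiently negative $t$. The constant $C$ depends on $n$ and $u$, but it will drop out.

Put $T=k\cdot e/c-1$. The claim is that $\mu T\le\log H$, so we may assume $T>0$. By (4), inequality (6) reads $u(t,x_0)\le Hu(t-T,x_0)$. Iterating, for all large integers $j$,
$$0<u(0,x_0)\le H^ju(-jT,x_0)\le C\big(He^{-\mu T}\big)^j .$$
Hence $He^{-\mu T}\ge1$. ∎

Fix any $x_0$ and any $k\in\Lambda$ with $k\cdot e>0$. Harnack's inequality with $G=\mathbb R^N$ gives (6) with a constant $H$ that depends on $n$ but not on the front. By Lemma 4 and (W1), $c_n^*>0$ for every $n$.

Now suppose that some component of $\Omega$ is not $e$-bounded. By Lemma 2(ii), we can choose $x_0$ and $x_0+k$ in a single component $G$ of $\Omega$. In $G$ we have $|g_n(x,u)|\le K$ by (2). So Harnack's inequality in $G$, with $Z=\{x_0,x_0+k\}$, gives (6) with $H$ independent of both the front and $n$. Lemma 4 and (W1) yield $\inf_nc_n^*>0$. This proves (c). ∎

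## 4. Blocking: proof of (a)

**Lemma 5.** *Let $w>0$ be a $C^{1,2}$ function satisfying $w_t-\mathcal Lw\ge f_n(x,w)$ wherever $w\le M$. Suppose that $\liminf_{x\cdot e\to-\infty}w(0,x)>0$, and that $w(t,x)\to0$ uniformly as $x\cdot e-ct\to+\infty$. Then $c_n^*\le c$.*

*Proof.* Let $v$ solve $(P_n)$ with datum $\min(w(0,\cdot),p_n)$. Comparison with the bounded supersolution $\min(w,M)$ gives $v\le w$. If $c<c'<c_n^*$, then $v(j,c'je)\le w(j,c'je)\to0$ as $j\to\infty$, contradicting (W2). ∎

Let $h$ be smooth with $h-x\cdot e$ periodic, and let $\lambda,c>0$. The function $w=e^{\lambda(ct-h(x))}$ has the two limit properties required in Lemma 5, and
$$w_t-\mathcal Lw=B(x)\,w,\qquad B=\lambda c+\lambda\,\mathcal Lh-\lambda^2|\nabla h|_A^2 .$$
The function $B$ is periodic and bounded. By Lemma 5,
$$B\ge g_n\ \text{ on }\mathbb R^N\times[0,M]\quad\Longrightarrow\quad c_n^*\le c. \tag{7}$$

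*Finiteness and monotonicity.* Taking $h=x\cdot e$, $\lambda=1$ and $c$ large in (7) shows that $c_n^*<\infty$. Since also $c_n^*>0$, equation $(P_n)$ has a front with speed $c_n^*$. This front is a supersolution of $(P_{n+1})$, so Lemma 5 gives $c_{n+1}^*\le c_n^*$.

*Blocking.* Suppose that every component of $\Omega$ is $e$-bounded. Let $c>0$ be arbitrary, take $h$ from Lemma 2(i), and put $\lambda=K/c$. The set $E=\operatorname{supp}\nabla h$ is closed, periodic and disjoint from $\overline\Omega$. Outside $E$ we have $B=K\ge g_n$ by (2). On $E$ we have $B\ge g_n$ for large $n$ by (3). So (7) gives $c_n^*\le c$ for large $n$. Hence $c^*=0$. ∎

## 5. Convergence of fronts: proof of (b)

**Step 1: a barrier.** This step is not needed if $\Omega=\mathbb R^N$. Otherwise, let $\tau\in C^{2,\alpha}(\overline\Omega)$ be the periodic solution of
$$-\mathcal L\tau=KM+1\ \text{ in }\Omega,\qquad\tau=0\ \text{ on }\partial\Omega.$$
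Then $\tau\ge0$. Put $\tau=0$ outside $\Omega$. We claim that for every $\varepsilon\in(0,M)$,
$$p_n\le\tau+3\varepsilon\ \text{ in }\mathbb R^N\quad\text{for all large }n. \tag{8}$$

Extend $\tau|_{\overline\Omega}$ to a periodic $C^2$ function $\tilde\tau$ on $\mathbb R^N$. After multiplying by a cut-off equal to $1$ near $\overline\Omega$, we may assume $|\tilde\tau|\le\varepsilon$ outside $\Omega$. Then $w=\tilde\tau+2\varepsilon$ satisfies $\varepsilon\le w\le\tau+3\varepsilon$.

The set $E=\{-\mathcal Lw\le KM\}$ is closed, periodic and disjoint from $\overline\Omega$. Using (2) outside $E$ and (3) on $E$, we get, for large $n$,
$$-\mathcal Lw(x)>f_n(x,s)\qquad\text{for all }x\in\mathbb R^N,\ s\in[\varepsilon,M].$$
At a positive maximum of the periodic function $p_n-w$, we would have $\varepsilon<p_n\le M$ and $-\mathcal Lw\le-\mathcal Lp_n=f_n(x,p_n)$, a contradiction. So $p_n\le w$, which proves (8).

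Since $0<u_n\le p_n$, it follows that $u_n\to0$ uniformly on $\mathbb R\times(\mathbb R^N\setminus\Omega)$.

**Step 2: compactness.** In $\mathbb R\times\Omega$, all the $u_n$ solve the same equation and take values in $[0,M]$. By interior estimates, a subsequence converges in $C^{1,2}_{\rm loc}$ to a solution $u$ with $u_t\ge0$.

By (8), $0\le u\le\tau$, so $u$ extends continuously by $0$ to $\mathbb R\times\partial\Omega$. The source term $F(x,u)$ is bounded. Boundary $L^q$ regularity followed by Schauder regularity therefore shows that $u$ is a classical solution of $(D)$.

Since $c_n\to c>0$, relation (4) passes to the limit. Thus $u=\phi(x\cdot e-ct,x)$ with $\phi$ periodic in $x$.

**Step 3: the limits in time.** Given $i\in I_-$, take $S$ and $\eta$ from Lemma 3. That lemma gives $\max_Sp_n>\eta$. The continuous function $t\mapsto\max_Su_n(t,\cdot)$ has limits $0$ and $\max_Sp_n$ at $-\infty$ and $+\infty$. So, before extracting the subsequence, we can shift each $u_n$ in time so that $\max_Su_n(0,\cdot)=\eta$. Then $\max_Su(0,\cdot)=\eta$.

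The monotone limits $u^\pm=u(\pm\infty,\cdot)$ are steady states in $\Omega$ by interior estimates, and they are periodic by (4). By the strong maximum principle in $\omega_i$ and periodicity, each is either identically zero or positive throughout $\Omega_i$. Moreover,
$$\max_Su^-\le\eta\le\max_Su^+ .$$
The second inequality gives $u^+>0$ in $\Omega_i$. The first, with the last assertion of Lemma 3, gives $u^-=0$ in $\Omega_i$. This completes the proof of the theorem. ∎

## 6. Two remarks

1. The slab and cylinder conditions of [GH] are not necessary, even when $A$ is the identity. The union of wavy channels
$$\Omega=\{x\in\mathbb R^2:\operatorname{dist}(x_2-\sin2\pi x_1,\mathbb Z)<1/4\}$$
contains no line. Yet, whenever $I_-\ne\emptyset$, the theorem gives $c^*>0$ exactly for $e\ne(0,\pm1)$.

2. In (c), the component that is not $e$-bounded need not lie in any $\Omega_i$ with $i\in I_-$. In Lemma 4, the growth rate $\mu$ and the constant $H$ may come from different components.

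## References

[AS] D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, *Arch. Rational Mech. Anal.* 25 (1967), 81–122.

[BN] H. Berestycki and G. Nadin, Spreading speeds for one-dimensional monostable reaction-diffusion equations, *J. Math. Phys.* 53 (2012); arXiv:1603.00430.

[GH] J.-S. Guo and F. Hamel, Propagation and blocking in periodically hostile environments, *Arch. Ration. Mech. Anal.* 204 (2012); arXiv:1106.5245. Theorem numbers refer to the arXiv version.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[M] J. Moser, A Harnack inequality for parabolic differential equations, *Comm. Pure Appl. Math.* 17 (1964), 101–134.

[NRRZ] J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlatoš, Existence and non-existence of Fisher-KPP transition fronts, *Arch. Ration. Mech. Anal.* 203 (2012); arXiv:1012.2392.

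[W] H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, *J. Math. Biol.* 45 (2002), 511–548.
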